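\documentclass{amsart}
\usepackage{amssymb}
\usepackage{euscript}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\subsection}[1]{\medskip\noindent\refstepcounter{subsection}{\bf (\arabic{section}\alph{subsection}) #1.}}
\renewcommand{\thesubsection}{\arabic{section}\alph{subsection}}
\newcommand{\mybox}[1]{\parbox[t]{0.88\textwidth}{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\scrA}{\EuScript A}
\newcommand{\scrE}{\EuScript E}
\newcommand{\scrF}{\EuScript F}
\newcommand{\scrK}{\EuScript K}
\newcommand{\scrO}{\EuScript O}
\newcommand{\scrP}{\EuScript P}
\newcommand{\scrQ}{\EuScript Q}
\newcommand{\scrR}{\EuScript R}
\newcommand{\scrW}{\EuScript W}
\newcommand{\HF}{\mathit{HF}}

\title{Noncommutative pencils from the winding filtration}
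\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Seidel's theorem that a monotone symplectic Lefschetz pencil determines a noncommutative pencil. The proof counts ordinary polygons with interior marked points, and extracts the pencil from them by a computation with $2\times 2$ matrices.
\end{abstract}
\maketitle

\section{Introduction}

This paper revisits the noncommutative pencil carried by the Fukaya category of a Lefschetz pencil. We show that it is a formal consequence of a more familiar structure: the wrapped Fukaya category, deformed by the divisor at infinity and filtered by winding numbers.

\subsection{Floer theory for Lefschetz pencils}
Let $M$ be a closed monotone symplectic manifold with a symplectic Lefschetz pencil. Write $D$ for a smooth member, $B \subset D$ for the base locus, and $\Pi: M\setminus D \to \bC$ for the associated Lefschetz fibration. Assume that $c_1(M) = N[D]$ for an integer $N \geq 1$. The objects of the Fukaya category $\scrA$ of $\Pi$ are Lagrangian submanifolds $L$ which go to infinity over a ray, and end on a closed (possibly empty) Lagrangian submanifold $\partial L \subset D \setminus B$. Turning the ray slightly in the positive or negative direction gives $L^+$ or $L^-$. The cohomology of $\scrA(L_0,L_1)$ is $\HF^*(L_0^+,L_1)$.

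\begin{thm}[Seidel \cite{VI}] \label{th:main}
The category $\scrA$ is the ambient space of a graded noncommutative pencil over $\bZ[v_0,v_1]$, where $|v_0| = 0$ and $|v_1| = 2N-2$, with the following properties.
\begin{itemize}
\item[(i)] The dual bundle $\scrQ$ has cohomology $\HF^*(L_0^-,L_1)$.
\item[(ii)] The fibre at $\infty$ is quasi-equivalent to the full subcategory of the Fukaya category of $D \setminus B$ formed by the $\partial L$.
\item[(iii)] On cohomology, the section $\sigma_0$ is induced by the inclusion of the Floer complex of $(L_0^-,L_1)$ into that of $(L_0^+,L_1)$. The section $\sigma_1$ is the product with a class that counts discs meeting $D$ once. If $N=1$ and $L_0$ is closed, then $\sigma_1 = W(L_0)\sigma_0$ on cohomology, where $W(L_0)$ is the number of Maslov index $2$ discs through a point of $L_0$.
\end{itemize}
\end{thm}

The terminology is recalled in Section \ref{subsec:pencils}. This covers both the anticanonical and the graded construction from \cite{VI}, together with the identifications which give them geometric meaning. The group in (i) is denoted there by $\HF^*(L_0,L_1;-1)$. As in \cite{VI}, the pencil enters only through a neighbourhood of $D$. We do not claim to identify the higher operations of our pencil with those of Seidel's.

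\subsection{Earlier work, and the idea of the proof}
The existence of such a structure was conjectured in \cite{II}. The proof in \cite{VI} uses the popsicles of \cite{AS}, which are discs with interior marked points confined to geodesics. It needs two flavours of such points, a system of weights and one-forms, and cancellations between unwanted boundary strata. It also has to exclude limits with components inside $D$, localise the resulting category, and identify the fibre at $\infty$ by a separate energy argument.

We let the marked points move freely, and use only one kind. The outcome is a curved deformation of the wrapped category. We wrap by bending the ends of the Lagrangian submanifolds along logarithmic spirals. These are subgroups of $\bC^*$, so the behaviour of curves near $D$ is governed by one linear boundary value problem. A maximum principle for that problem keeps the boundary of every curve away from $D$. The argument principle shows that the operations respect a filtration $F_{-1} \subset F_0 \subset F_1 \subset \cdots$. The rest is algebra, and yields a pencil with ambient space $F_0$, dual bundle $F_{-1}$, and fibre at infinity $F_0/F_{-1}$.

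Many ingredients come from elsewhere. The twisted complex which removes the curvature is the two-sided cone of Lowen and Van den Bergh \cite{LV}. Filtering by winding numbers goes back to Sylvan \cite{Sylvan}, and our estimate for it is related to the integrated maximum principle of \cite{AS}. Unordered, possibly colliding, marked points are used as in Pomerleano--Seidel \cite{PoSe}; for relative Fukaya categories in general, see \cite{PeSh}. The wrapped category has been deformed by a different method in \cite{BES}; see also \cite{Rabah}. The passage in the opposite direction, from a pencil to a curved deformation, appears in \cite{II}. From \cite{VI} we borrow the geometric setting, the local model near $B$, and the device of making the Lagrangian submanifolds cross over one fibre; no lemma of that paper is used. What we add is the estimate \eqref{eq:filtered}, the barrier of Lemma \ref{th:barrier}, and the observation that the subspace \eqref{eq:e} of the two-sided cone is a pencil in disguise.

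\subsection{Content of the paper}
Section \ref{sec:algebra} contains all the algebra. Section \ref{sec:geometry} sets up the Cauchy--Riemann equations, and Section \ref{sec:control} proves the two estimates for their solutions. Section \ref{sec:wrapped} defines the deformed category, and Section \ref{sec:pencil} completes the proof. We take for granted Gromov compactness, gluing and orientation theory for polygons with compact boundary conditions, as in \cite[Sections 8--12]{book}.

\section{Basic notions: algebra} \label{sec:algebra}

\subsection{Noncommutative pencils} \label{subsec:pencils}
Signs follow \cite{book}. Thus $\|x\| = |x|-1$, and a strict unit satisfies $\mu^2(x,e) = (-1)^{|x|}\mu^2(e,x) = x$. Let $R = \bZ[v_0,v_1]$, with degrees as in Theorem \ref{th:main}. It carries a second grading, by weight, in which $v_0$ and $v_1$ have weight $-1$.
\begin{equation}
\mybox{A graded noncommutative pencil is a strictly unital $A_\infty$-category $\scrP$ over $R$, whose operations preserve weight, and whose morphism spaces have homogeneous bases of weights $0$ and $-1$, containing the units.}
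\end{equation}
Write $\scrP = (\scrA \oplus \scrQ[1]) \otimes R$ according to the weights of the basis. Then $\scrA$ is an $A_\infty$-category, the ambient space. The operations modulo $(v_0,v_1)$ make $\scrQ$ an $\scrA$-bimodule, the dual bundle. The terms linear in $v_0$ or $v_1$, with output in $\scrA$, are bimodule maps $\sigma_0,\sigma_1: \scrQ \to \scrA$, the sections. Specialising the variables gives the fibres. The fibre at $\infty$, denoted by $\scrF_\infty$, is that at $(v_0,v_1) = (1,0)$.

\subsection{Filtered deformations}
By a filtered deformation $\scrW$ we mean the following data. There is a set of objects. For any two objects there is a free graded abelian group $\scrW(X_0,X_1)$, with a basis whose elements have integer \emph{levels} $\geq -1$, finitely many of each level. Let $F_k$ be the span of those of level $\leq k$. There are operations $\mu^d_m$ of degree $2-d-2Nm$, for $d,m \geq 0$, with $\mu^0_0 = 0$. We require that $\mu^d = \sum_m q^m \mu^d_m$ is a curved $A_\infty$-structure over $\bZ[[q]]$, where $|q| = 2N$, and that
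\begin{equation} \label{eq:filtered}
\begin{gathered}
\mu^d_m(F_{k_d},\dots,F_{k_1}) \subset F_{k_1+\cdots+k_d+m} \\
\text{whenever } k_i + \cdots + k_j \geq -1 \text{ for all } i \leq j.
\end{gathered}
\end{equation}
In particular, the $\mu^d_0$ make $\scrA = F_0$ into an $A_\infty$-category, and $\scrQ = F_{-1}$ into an ideal in it. We also require that $\scrA$ has cohomological units $\iota_X$, which act as the identity on $H^*(\scrQ)$. Write $\xi = \mu^0_1 \in F_1$.

\begin{prop} \label{th:algebra}
A filtered deformation gives rise to a graded noncommutative pencil whose ambient space is quasi-isomorphic to $\scrA$, whose dual bundle is $\scrQ$, and whose fibre $\scrF_\infty$ is quasi-isomorphic to $\scrA/\scrQ$. The component of its differential going from $\scrQ$ to $\scrA$ is
\begin{equation} \label{eq:sections}
x \longmapsto (-1)^{\|x\|}\big(v_0\, x + v_1\, \mu^2_0(x,\xi)\big).
\end{equation}
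\end{prop}

The proof occupies the rest of this section.

\subsection{The two-sided cone}
Take a variable $t$ of degree $2$ and weight $1$, give $\scrW$ weight $0$, and set $q = v_1t$. Adjoin strict units $e$ to $\scrW$, and extend scalars to $\bZ[t^{\pm 1}][[v_0,v_1]]$. Replace the curvature of every object by
\[
c = \mu^0 + v_0 t e.
\]
This preserves the $A_\infty$-relations, because the two new terms in the relation with one input cancel.

Let $C$ be the algebra of $2 \times 2$ integer matrices, presented by generators $\partial$ and $\eta$ of degrees $1$ and $-1$, and relations $\partial^2 = \eta^2 = 0$, $\partial\eta + \eta\partial = 1$. Its graded pieces are $C^1 = \bZ\partial$, $C^0 = \bZ\partial\eta \oplus \bZ\eta\partial$ and $C^{-1} = \bZ\eta$. Tensor the morphism spaces with $C$, using the usual rule
\[
\mu^d(\phi_d \otimes x_d,\dots,\phi_1 \otimes x_1) = (-1)^{\sum_{i<j} |\phi_i|\,\|x_j\|}\, \phi_d\cdots\phi_1 \otimes \mu^d(x_d,\dots,x_1).
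\]
Equip each object with the element
\[
\delta = \partial \otimes e + \eta \otimes c,
\]
which has degree $1$ and weight $0$. We have $\mu^1(\delta) = 0$, since $\mu^1(c) = 0$. We have $\mu^2(\delta,\delta) = -(\partial\eta+\eta\partial) \otimes c = -1 \otimes c$. For $d \geq 3$, each term of $\mu^d(\delta,\dots,\delta)$ contains $e$ or $\eta^2$, and vanishes. So $\delta$ solves the Maurer--Cartan equation. Inserting it in all possible ways gives uncurved operations $\mu^d_\delta$, which converge in the $(v_0,v_1)$-adic topology.

Now consider
\begin{equation} \label{eq:e}
\scrE = \scrE_0[[v_0,v_1]], \qquad \scrE_0 = \bigoplus_{j+k \geq 0} C^j \otimes F_k\, t^k.
\end{equation}
The adjoined units are not included here.

\begin{lemma}
The operations $\mu^d_\delta$ preserve $\scrE$.
\end{lemma}

\begin{proof}
The terms of $\delta$ which contain $e$ contribute only to $\mu^1_\delta$. With graded commutators, their contribution is
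\begin{equation} \label{eq:commutators}
\phi \otimes xt^k \longmapsto (-1)^{|\phi|+|x|}\big([\partial,\phi] \otimes xt^k + v_0\,[\eta,\phi] \otimes xt^{k+1}\big),
\end{equation}
which preserves $\scrE$. The remaining term $\eta \otimes \mu^0$ lies in $\scrE$, since $\mu^0_m \in F_m$ and $m \geq 1$. So it suffices to apply $t^m\mu^d_m$ to elements $\phi_j \otimes x_jt^{k_j}$ with $x_j \in F_{k_j}$ and $|\phi_j| + k_j \geq 0$. If $\phi_d\cdots\phi_1 \neq 0$, each subproduct $\phi_j \cdots \phi_i$ has degree at most $1$, and therefore $k_i+\cdots+k_j \geq -1$. By \eqref{eq:filtered}, the output lies in $\phi_d \cdots \phi_1 \otimes F_kt^k$, where $k = m + \sum k_j \geq -|\phi_d\cdots\phi_1|$.
\end{proof}

\subsection{Transfer}
Let $d_0$ be the reduction of $\mu^1_\delta$ modulo $(v_0,v_1)$. It is the sum of $\mu^1_0$ and the first term of \eqref{eq:commutators}. As a complex, $\scrE_0 = \scrP_0 \oplus \scrK$, where
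\begin{align*}
\scrP_0 &= (1 \otimes F_0) \oplus (\partial \otimes F_{-1}t^{-1}) \cong \scrA \oplus \scrQ[1], \\
\scrK &= \big((\bZ\eta\partial \oplus \bZ\partial) \otimes F_0\big) \oplus \bigoplus_{k \geq 1} C \otimes F_kt^k.
\end{align*}
Since $[\partial,\eta] = 1$, left multiplication by $\eta$, with a Koszul sign, contracts $\scrK$. Extend this homotopy by zero on $\scrP_0$.

Homological perturbation \cite{GLS,Markl} transfers the $A_\infty$-structure to $\scrP_0[[v_0,v_1]]$. The transferred operations consist of $d_0$ and a sum over planar rooted trees. The vertices carry $\mu^1_\delta - d_0$ or $\mu^d_\delta$ with $d \geq 2$, the interior edges carry the homotopy, and the root carries the projection along $\scrK$. All these maps preserve weight. Since $\scrP_0$ has weights $0$ and $-1$, the operations are polynomial in $v_0,v_1$. We therefore get an $A_\infty$-structure on $\scrP = \scrP_0 \otimes R$.

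Set $v_1 = 0$. Then $\scrP_0[[v_0]]$ is a subcategory of $\scrE$, because $\partial^2 = 0$, $[\eta,1] = 0$ and $[\eta,\partial] = 1$. Hence all trees with an interior edge contribute zero, and the operations of $\scrP$ are those of this subcategory. Explicitly, they form the trivial extension of $\scrA$ by $\scrQ[1]$, with one additional term in the differential, namely $\pm v_0$ times the inclusion $\scrQ \to \scrA$. This identifies the ambient space and the dual bundle. It also shows that the projection $\scrF_\infty \to \scrA/\scrQ$ is a strict functor. Its kernel is the cone of the identity of $\scrQ$, so it is a quasi-isomorphism.

For \eqref{eq:sections}, only the tree with one vertex matters, by weight. The projection takes $\partial\eta \otimes F_0$ to $1 \otimes F_0$, and kills $\eta\partial \otimes F_0$ and $\partial \otimes F_0$. What survives is the linear part of $\mu^2(\partial \otimes xt^{-1}, \eta \otimes c)$, which is \eqref{eq:sections}.

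\subsection{Units}
It remains to make $\scrP$ strictly unital, which is a general matter. A finitely generated free bigraded complex over $R$ is filtered by the weight of its generators, with quotients of the form $R \otimes (\text{complex of free abelian groups})$. Hence it is homotopically projective, and it is acyclic if its reduction modulo $(v_0,v_1)$ is. It follows that left and right multiplication with $\iota_X$ in $\scrP$ are homotopy equivalences. Being idempotent up to homotopy, they are homotopic to the identity.

Under this hypothesis, \cite[Theorem 3.7]{LM} embeds $\scrP$ into a strictly unital category $\scrP'$, obtained by adding to each endomorphism space a strict unit $e$ and one more generator $f$, with $\mu^1(f) = e - \iota_X$. We recall the argument, to see that it respects our two gradings. The Yoneda functor $Y$, from $\scrP$ to its dg category of modules, is a quasi-isomorphism on morphism spaces. Extend $Y^1$ by sending $e$ to the identity, and $f$ to a primitive of $\mathit{id} - Y^1(\iota_X)$. By induction on $d \geq 2$, the pair $(\mu^d,Y^d)$ must be a primitive of a given cocycle from $(\scrP')^{\otimes d}$ to the acyclic cone of $Y^1$. Such a primitive is prescribed on the subcomplex spanned by $\scrP^{\otimes d}$ and the tensors containing $e$. The quotient is homotopically projective, so the primitive extends.

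The new generators have weight $0$, and $\scrP'/\scrP$ is contractible. So $\scrP'$ is a pencil whose ambient space and fibres are quasi-isomorphic to those of $\scrP$. This proves Proposition \ref{th:algebra}. \qed

\section{Basic notions: geometry} \label{sec:geometry}

\subsection{Target space geometry}
Let $\dim M = 2n$, and scale $\omega$ so that its class is Poincar\'e dual to $D$. Choose a primitive $\lambda$ on $M \setminus D$ such that, for any compact surface $u$ with boundary outside $D$,
\begin{equation} \label{eq:stokes}
\textstyle \int u^*\omega = u \cdot D + \int_{\partial} u^*\lambda.
\end{equation}
The relation $c_1(M) = N[D]$ provides a trivialisation of the canonical bundle of $M \setminus D$.

Let $P$ be the normal bundle of $D$. The pencil gives a section $Z$ of $P$ which vanishes transversally, with the correct orientation, along the symplectic submanifold $B$. Choose a metric with $\|Z\| \leq 1$, and a connection, such that $Z$ is parallel and of norm $1$ on $D^\circ$, the complement of a small closed neighbourhood of $B$. The symplectic neighbourhood theorem identifies a neighbourhood of $D$ with a disc bundle in $P$. We write its points as $(x,y)$, with $x \in D$ and $y \in P_x$. Over $D^\circ$ it is symplectically the product of $D^\circ$ and a disc. For a small $r>0$, our model for the fibration near infinity is
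\[
\Pi = rZ(x)/y \quad \text{on} \quad U = \{\|y\| \leq 3r\}.
\]
\begin{equation}
\mybox{We fix a countable set of connected, properly embedded, exact, graded and \emph{Spin} Lagrangian submanifolds $L \subset M \setminus D$. In the tubular neighbourhood, each has the form $\{x \in \partial L,\ y/Z(x) > 0\}$, for a closed Lagrangian submanifold $\partial L \subset D^\circ$, which may be empty.}
\end{equation}
These are the objects considered in \cite{VI}, with their ends turned onto the positive real axis.

Next we choose a reference almost complex structure. Retract a neighbourhood of $B$ in $D$ onto $B$, with fibres symplectically orthogonal to $B$, and identify $P$ there with the pullback of $P|B$. Then $Z$ identifies a smaller neighbourhood with an open subset of $P|B$, and becomes the tautological section. A compatible almost complex structure on $B$, together with a connection on $P|B$, induces almost complex structures on the total spaces of $P|B$ and $P|B \oplus P|B$. The first is tame near $B$; extend it to a tame $J_D^0$ on $D$. In the coordinates $(x,y/Z(x))$ on $P|(D \setminus B)$, set $J^0 = J_D^0 \times i$. Near $B$ this agrees with the structure on $P|B \oplus P|B$, so it extends smoothly over $B$. It is tame along the zero section, and hence on $U$ if $r$ is small. Extend it to a tame $J^0$ on $M$.

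\subsection{Spirals}
For $\theta \in [0,1]$, consider the subgroup
\[
\ell^\theta = \{\exp((1+i\theta)h) : h \in \bR\} \subset \bC^*.
\]
Define $L^\theta$ by replacing the ray underlying the end of $L$ with the path $\arg \Pi = \theta\, a(\log|\Pi|)$. Here $a$ is a fixed function with $a(h) = h$ for $h \geq -2$, and $a(h) = 0$ for $h \leq -3$. Inside $U$, the submanifold $L^\theta$ lies over $\ell^\theta$. It is again exact, graded and \emph{Spin}.

A Floer datum for $(L_0,L_1)$ consists of slopes $\theta_0 > \theta_1$, and families $(H_t,J_t)$ of Hamiltonians and tame almost complex structures, subject to this condition:
\begin{equation} \label{eq:standard}
\mybox{On $U$, Hamiltonians are pulled back from compactly supported functions on $D^\circ$. Almost complex structures on $U$ are of the form $J_D \times i$ over $D^\circ$, and agree with $J^0$ elsewhere.}
\end{equation}
We take $H_t$ generic, so that its chords from $L_0^{\theta_0}$ to $L_1^{\theta_1}$ are nondegenerate. Finitely many chords lie outside $U$, and we give them level $-1$. Any other chord is the product of a chord in $D$ from $\partial L_0$ to $\partial L_1$ and a point
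\[
w_k = \exp\big( 2\pi k (1+i\theta_0)/(\theta_0-\theta_1) \big) \in \ell^{\theta_0} \cap \ell^{\theta_1}, \qquad k \geq 0.
\]
We give it level $k$. Note that $w_0 = 1$ lies on all the spirals.

\subsection{Riemann surfaces}
Let $S$ be the closed upper half-plane with $d$ boundary points removed. These points are the inputs, and infinity is the output. We use strip-like ends with coordinates $(s,t)$, where $s \to +\infty$ at the inputs and $s \to -\infty$ at the output. In addition, $S$ carries an effective divisor $\Sigma$ of degree $m$ in its interior, away from the ends, whose points we call marked.

For $d+2m \geq 2$, the pairs $(S,\Sigma)$ modulo real affine maps form a manifold $\scrR^{d,m}$ of dimension $d+2m-2$. We compactify it by rescaling clusters of points that approach the same boundary point. Marked points which collide in the interior simply form a multiple point. Equivalently, take stable discs with interior marked points, collapse the sphere components, and forget the labels. The codimension one faces are products $\scrR^{d_1,m_1} \times \scrR^{d_2,m_2}$ with $d_1+d_2 = d+1$ and $m_1+m_2 = m$, one for each input of the first factor; $d_2 = 0$ is allowed. The marked points contribute a complex manifold, so the orientation signs of these faces are the usual ones.

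\subsection{Cauchy--Riemann equations}
Label the boundary components of $S$ by objects. A perturbation datum consists of a smooth function $\theta: \partial S \to [0,1]$, a one-form $K$ with values in Hamiltonians which vanishes along $\partial S$, and a domain-dependent $J$. They satisfy \eqref{eq:standard}, and $J = J^0$ near $\Sigma$. On the ends they agree with the Floer data, so that $\theta = \theta_0$ for $t=0$ and $\theta = \theta_1$ for $t = 1$. A \emph{solution} is a map $u: S \to M$, asymptotic to chords, such that
\begin{equation} \label{eq:cr}
(du - X_K)^{0,1} = 0, \qquad u(z) \in L^{\theta(z)} \text{ for } z \in \partial S, \qquad u^*D \leq \Sigma.
\end{equation}
Here $L$ is the label at $z$. The divisor $u^*D$ makes sense because $D$ is almost complex and invariant under $X_K$. Write $n_0$ for the level of the output, and $n_1,\dots,n_d$ for those of the inputs.

Choose perturbation data over all $\scrR^{d,m}$, consistently with gluing, by induction on $d+2m$ as in \cite[Section 9i]{book}. This is possible since all the constraints are contractible. For the sake of transversality, we allow $K$ to be corrected outside $U$ by terms which decay faster than any exponential along ends and necks. (An asymptotic form of consistency is also used in \cite{VI}.)

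Where $u = (x,y)$ lies in the interior of $U$, the map $x$ solves Floer's equation in $D$. By our choice of $J^0$, the bundle $x^*P$ has a holomorphic structure in which both $y$ and $Z(x)$ are holomorphic. Therefore:
\begin{equation} \label{eq:p}
\mybox{The function $p = \Pi \circ u$ is meromorphic there, with pole divisor at most $\Sigma$, and with boundary values $p(z) \in \ell^{\theta(z)}$. Put $h = \log|p|$. The set $\{h > -1\}$ is open in $S$, and the sets $\{h \geq c\}$ for $c > -1$ are closed in $S$.}
\end{equation}
The last assertion holds because $h \geq -1$ implies $\|y\| < 3r$.

\section{Controlling solutions} \label{sec:control}

\subsection{The linear problem}
Solving a Dirichlet problem gives a nowhere zero holomorphic function $\psi$ on $S$, with $0 \leq \arg\psi \leq \pi/4$, and with $\arg \psi = \arctan\theta$ on $\partial S$. On each end,
\[
\log\psi = -\kappa(s+it) + \mathrm{const} + o(1), \qquad \kappa = \arctan\theta_0 - \arctan\theta_1 \in (0,\pi/4].
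\]
So $\mathrm{re}\,\psi$ is positive, tends to $0$ at the inputs, and tends to $\infty$ at the output.

\begin{lemma} \label{th:invertible}
The operator $\bar\partial: W^{1,4} \to L^4$, on functions with boundary values in $(1+i\theta)\bR$, is invertible.
\end{lemma}

\begin{proof}
After division by $\psi$, the boundary values are real. Small exponential growth is then allowed at the inputs, and small exponential decay is required at the output. This is the real boundary value problem on the closed disc, with a zero prescribed at one boundary point. Without that condition the operator is onto, with the real constants as its kernel.
\end{proof}

Write $\partial_\perp$ and $\partial_\parallel$ for the outward normal and positively oriented tangential derivatives along $\partial S$. If $f$ is holomorphic with boundary values in $\ell^{\theta(z)}$, then $v = \log|f|$ satisfies
\begin{equation} \label{eq:oblique}
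\Delta v = 0, \qquad \partial_\perp v = \partial_\parallel(\theta v).
\end{equation}
The function $\mathrm{re}\,\psi$ also satisfies \eqref{eq:oblique}.

\begin{lemma} \label{th:maximum}
If $v$ satisfies \eqref{eq:oblique} on an open subset of $S$, then $v/\mathrm{re}\,\psi$ is constant near any of its local maxima.
\end{lemma}

\begin{proof}
This is the classical device of dividing by a positive solution \cite[Chapter 2]{PW}. The quotient $w$ satisfies $\Delta w + 2\nabla(\log \mathrm{re}\,\psi) \cdot \nabla w = 0$ and $\partial_\perp w = \theta\,\partial_\parallel w$. At an interior maximum, apply the strong maximum principle. At a boundary maximum, $\partial_\perp w = 0$, and Hopf's lemma applies.
\end{proof}

Extend $\theta$ to a function $S \to [0,1]$, independent of $s$ on the ends. For a smooth $\bC^*$-valued function $f$ with boundary values in $\ell^{\theta(z)}$, consider the closed one-form
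\begin{equation} \label{eq:alpha}
\alpha_f = d\arg f - d(\theta \log|f|).
\end{equation}
It vanishes along $\partial S$, and its integral over any path with endpoints on $\partial S$ lies in $2\pi\bZ$. If $f$ converges to $w_k$ on an end, the integral across that end from $t=0$ to $t=1$ is $2\pi k$.

\subsection{A barrier}
\begin{lemma} \label{th:barrier}
Fix $d$, $m$ and the limiting chords. Then the boundary values of all solutions lie in one compact subset of $M \setminus D$. If $m=0$ and $n_1,\dots,n_d \leq 0$, then $h \leq 0$ wherever it is defined.
\end{lemma}

\begin{proof}
Choose integers $l_j > \max(n_j,0)$ for $j = 1,\dots,d$, and put $l_0 = l_1+\cdots+l_d+m$. Define a function $b$ to be $w_{l_j}$ on the $j$-th end, and extend it along $\partial S$ with values in $\ell^{\theta(z)}$. By integrating \eqref{eq:alpha}, its argument changes by $-2\pi m$ around the compact part of $S$. So $b$ extends to a smooth map $S \setminus \Sigma \to \bC^*$ which is meromorphic near $\Sigma$, with pole divisor $\Sigma$. Use Lemma \ref{th:invertible} to solve $\bar\partial\chi = -\bar\partial b/b$. Then $g = b\exp(\chi)$ is meromorphic and has no zeros. It has the same poles and limits as $b$, and has boundary values in $\ell^{\theta(z)}$.

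We claim first that $|g| \geq 1$, and then that $|p| \leq |g|$ on $\{h>-1\}$. Apply Lemma \ref{th:maximum} to $v = \log|f|$, first for $f = 1/g$ and then for $f = p/g$. Both functions $f$ are holomorphic, with boundary values in the group $\ell^{\theta(z)}$. In both cases $v$ is negative far out on the input ends, and bounded above on the output end. Hence, for each $c>0$, the set $\{v/\mathrm{re}\,\psi \geq c\}$ is compact. In the second case this uses \eqref{eq:p} and the first claim, which gives $h>0$ on that set. If $v$ were positive somewhere, $v/\mathrm{re}\,\psi$ would attain its maximum on a nonempty compact open subset of $S$. That is impossible.

It remains to bound $|g|$ on $\partial S$, uniformly in the domain. For a Floer strip, take $g$ constant. Otherwise, it suffices to consider a sequence of domains converging to a broken one. Assign integers $l$ to all ends of the components, working from the inputs to the output by the rule above. Choose $b$ on each component, depending continuously on the nearby domains, and glue. Then $\bar\partial b/b$ vanishes on the necks, and is uniformly bounded in $L^4$. The operators of Lemma \ref{th:invertible} are glued from invertible ones, so their inverses are uniformly bounded. Hence $\chi$ is bounded in $C^0$, and $|g|$ is bounded on $\partial S$.

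Finally, if $m=0$ and $n_1,\dots,n_d \leq 0$, the same argument applies to $v = h - \epsilon\log|g|$, for any $\epsilon>0$. Letting $\epsilon \to 0$ gives $h \leq 0$.
\end{proof}

\subsection{Winding numbers}
\begin{lemma} \label{th:winding}
Take a solution with $n_0 \geq 0$.
\begin{itemize}
\item[(i)] There are disjoint nonempty intervals $I_1,\dots,I_a \subset \{1,\dots,d\}$, whose union $I$ contains every $j$ with $n_j = -1$, such that
\[
n_0 \leq m + \sum_{j \notin I} n_j - a.
\]
\item[(ii)] If $m=0$ and $n_1,\dots,n_d \leq 0$, then $u$ lies in the fibre $\Pi^{-1}(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V$ be the component of $\{h>-1\}$ containing the output end. If $p \equiv 1$ on $V$, then $V$ is closed, so $V = S$ and both statements hold. Assume that this is not the case.

Let $\epsilon>0$ be small, with $-\epsilon$ a regular value of $h$ and of $h|\partial S$. Let $T$ be the component of $\{h \geq -\epsilon\}$ containing the output end. Its frontier in $S$ consists of finitely many circles and arcs $\gamma$, which we orient as the boundary of $T$. Along each of them $\arg p$ strictly decreases, and $\theta h$ varies by at most $\epsilon$. Therefore
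\[
\textstyle \int_\gamma \alpha_p = -2\pi\nu_\gamma \quad \text{for an integer } \nu_\gamma \geq 0,
\]
and $\nu_\gamma \geq 1$ for circles. If $m_T \leq m$ is the number of poles of $p$ in $T$, Stokes' theorem gives
\begin{equation} \label{eq:count}
n_0 = m_T + \sum_{\text{inputs $j$ in } T} n_j - \sum_\gamma \nu_\gamma.
\end{equation}
Each arc separates $S$, and we say that it cuts off the side not containing $T$. That side contains an interval of inputs, possibly empty. Every input not in $T$, in particular every input of level $-1$, is cut off by exactly one arc.

We claim that, for small $\epsilon$, an arc with $\nu_\gamma = 0$ cuts off only points at which $|\log p| \leq 1/2$. Here $\log$ is the principal branch. The solutions of $p=1$ in $V$ are isolated; at boundary points this follows by reflecting $(\log p)/\psi$. Cover them by finitely many disjoint discs, half-discs, and half-strips in the ends of level $0$, on all of which $|\log p| \leq 1/2$. On the rest of $V$, $p$ is bounded away from $1$.

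If $\nu_\gamma = 0$, then $\arg p$ varies by at most $\epsilon$ along $\gamma$, and is $-\theta\epsilon$ at the endpoints. So $|\log p| \leq 2\epsilon$ on $\gamma$. For small $\epsilon$, the arc therefore lies in one of the covering sets. The part which it cuts off lies in the same set, unless $\gamma$ crosses the output end. In that case $\gamma$ runs from $t=0$ to $t=1$, and
\[
\textstyle \int_\gamma \alpha_p = \int_\gamma d\arg p + \epsilon(\theta_1 - \theta_0) < 0,
\]
contrary to $\nu_\gamma = 0$. This proves the claim.

In particular, arcs with $\nu_\gamma = 0$ cut off only inputs of level $0$. Take the $I_i$ to be the nonempty intervals cut off by the other arcs. Then \eqref{eq:count} implies (i).

Under the assumptions of (ii), \eqref{eq:count} forces $n_0 = 0$ and $\nu_\gamma = 0$ for all $\gamma$. So there are no circles, and the claim shows that $h \geq -1/2$ on all of $S$. Hence all inputs have level $0$, and $p$ has no zeros or poles. Choose a branch $\chi$ of its logarithm which tends to $0$ at the output. The function $\mathrm{im}\,\chi - \theta\,\mathrm{re}\,\chi$ is locally constant on $\partial S$. It takes equal values on the two sides of each end, since all levels are $0$, so it vanishes. Thus $\chi$ has boundary values in $(1+i\theta)\bR$ and decays at all ends. By Lemma \ref{th:invertible}, $\chi = 0$.
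\end{proof}

\section{The deformed wrapped category} \label{sec:wrapped}

\subsection{Transversality}
Consider the space of solutions $(S,\Sigma,u)$ with limits $x_0,\dots,x_d$, and with prescribed multiplicities of $\Sigma$ and $u^*D$. Suppose that $\Sigma$ has $m'$ distinct points, and that $u^*D$ has degree $m''$. The index of the linearised equation is $|x_0| - \sum_{j>0}|x_j| + 2Nm''$, and the contact conditions have codimension $2m''$. So the expected dimension is
\begin{equation} \label{eq:dimension}
|x_0| - \sum_{j>0}|x_j| + d - 2 + 2m' + (2N-2)m''.
\end{equation}
For $(d,m) = (1,0)$, we use nonconstant Floer strips modulo translation.

\begin{lemma} \label{th:regular}
For generic choices, all these spaces are regular. Moreover, if $N=1$, no solution in a space of dimension $\leq 1$ maps a point of $\Sigma \setminus u^{-1}(D)$ to a $J^0$-holomorphic sphere of area $1$.
\end{lemma}

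\begin{proof}
If $u$ leaves $U$, we can vary $K$ freely near some point of it. By the usual unique continuation argument, the universal moduli space is then regular, contact conditions included \cite[Section 6]{CM}. Evaluation at an unconstrained point is a submersion on it. For Floer strips, vary $J_t$ instead \cite{FHS}.

If $u = (x,y)$ lies in $U$, the linearisation of the constrained problem is triangular. One diagonal block is the linearised problem for $x$ in $D$, including variations of the domain. The same arguments make it surjective, since $x$ meets $D^\circ$. The other block acts on the variations $\delta y$ which vanish along $u^*D$. In terms of $\delta y/y$, it is the invertible operator of Lemma \ref{th:invertible}.

Now let $N=1$, so that $c_1(D) = 0$. Spheres of area $1$ are simple. We make them regular successively in $B$, $D$ and $M$, by choosing the almost complex structures generically wherever they are unconstrained. A sphere inside the constrained neighbourhood of $B$ or $D$ projects to a regular sphere there, over which the normal bundle has degree $1$, so it is regular as well. The spheres of area $1$ then sweep out sets of codimension $2$ in $M$, and of codimension $4$ in $D$.

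There are three cases. If $u$ leaves $U$, use submersivity of its evaluation map. If both $u$ and the sphere lie in $U$, project to $D$ and do the same for $x$. If $u$ lies in $U$ but the sphere does not, use submersivity of the evaluation map for spheres, varying $J^0$ outside $U$. These requirements are compatible if we choose first all the data in $U$, then $J^0$ outside $U$, and then the remaining data.
\end{proof}

\subsection{Compactness}
Let $\scrR^{d,m}(x_0,\dots,x_d)$ be the space of solutions with $u^*D = \Sigma$, and with $\Sigma$ reduced. Its dimension is \eqref{eq:dimension} with $m' = m'' = m$.

\begin{lemma} \label{th:compact}
If this space has dimension $0$, it is finite. If it has dimension $1$, it is compactified by adding the broken solutions with two components, each lying in a zero-dimensional space of the same kind.
\end{lemma}

\begin{proof}
By Lemma \ref{th:barrier}, the boundary values stay in a compact part of the $L^\theta$. Exactness and \eqref{eq:stokes} then bound the energy, including the term caused by the moving boundary conditions. So Gromov compactness applies. No principal component of a limit lies in $D$, since its boundary does not.

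Every nonconstant disc or sphere bubble has positive intersection number with $D$, by \eqref{eq:stokes}. Near any point $z$ of a principal component, conservation of intersection numbers says that the multiplicity of $u^*D$ at $z$, plus the area of the bubbles attached there, is the multiplicity of $\Sigma$ at $z$. Hence bubbles occur only at marked points. In particular there are no disc bubbles, and each principal component satisfies \eqref{eq:cr}.

Suppose that the limit has $c$ principal components, $m'$ distinct marked points, and bubbles of total area $A$. By \eqref{eq:dimension}, the dimensions of the spaces containing its principal components add up to the original dimension minus
\[
(c-1) + 2(m-m') + (2N-2)A.
\]
So $m' = m$ and $c \leq 2$, with $c=1$ in dimension $0$. If $N>1$, we also get $A=0$. If $N=1$, any bubble would be a sphere of area $1$, attached at a point of $\Sigma \setminus u^{-1}(D)$. Lemma \ref{th:regular} excludes that. Conversely, the regular broken solutions can be glued as usual.
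\end{proof}

\subsection{Definition of the algebraic structure}
Let $\scrW(L_0,L_1)$ be generated by the orientation lines of the chords, with the levels defined in Section \ref{sec:geometry}. Define $\mu^d_m$ by counting the zero-dimensional spaces $\scrR^{d,m}(x_0,\dots,x_d)$, with the signs of \cite[Section 12]{book}.

\begin{prop} \label{th:deformation}
$\scrW$ is a filtered deformation.
\end{prop}

\begin{proof}
Take $k_j \geq n_j$ satisfying the hypothesis of \eqref{eq:filtered}. Then each interval $I_i$ in Lemma \ref{th:winding}(i) has $\sum_{j \in I_i} k_j \geq -1$. So that lemma gives $n_0 \leq m + \sum_j k_j$ if $n_0 \geq 0$, and for $n_0 = -1$ this inequality is automatic. This proves \eqref{eq:filtered}, and also shows that the sum defining $\mu^d_m$ is finite. The degrees are given by \eqref{eq:dimension}. The curved $A_\infty$-relations follow from Lemma \ref{th:compact}.

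Define $\iota_L$ by counting solutions on the half-plane with $d=m=0$, for any generic perturbation datum. By gluing, multiplication with $\iota_L$ is homotopic to a continuation map, and that is homotopic to the identity. Lemmas \ref{th:barrier} and \ref{th:winding} apply to all the equations involved. Therefore $\iota_L \in F_0$, and the homotopies preserve both $F_0$ and $F_{-1}$.
\end{proof}

\section{The noncommutative pencil} \label{sec:pencil}

Propositions \ref{th:algebra} and \ref{th:deformation} produce a pencil. To prove Theorem \ref{th:main}, it remains to identify its constituents. From now on, all curves other than those defining $\xi$ have $m=0$.

\subsection{The ambient space and dual bundle}
By Lemma \ref{th:barrier}, the curves defining $F_0$ stay in $\{|\Pi| \leq 1\}$. Stop the spirals a little further out, by changing $a(h)$ for $h \geq 1/2$ to a nondecreasing function which is eventually $1$. Then $L^\theta$ ends along a ray of argument $\theta$, and the chords which remain are those of level $\leq 0$. If $\theta$ is constant on each boundary component, curves with the new boundary conditions satisfy $\partial_\perp h = \theta a'(h)\,\partial_\parallel h$. By Hopf's lemma they too stay in $\{|\Pi| \leq 1\}$, so the counts are unchanged. Hence $F_0\scrW(L_0,L_1)$ is the Floer complex of $(L_0^+,L_1)$.

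For the same reason, Floer strips between chords of level $-1$ never enter $\{h>-1\}$. They are unaffected if we stop the spirals at a small negative value of $h$. There the two rays occur in the opposite order. So $F_{-1}\scrW(L_0,L_1)$ is the Floer complex of $(L_0^-,L_1)$, which proves Theorem \ref{th:main}(i).

One can also match $F_0$ with the definition of $\scrA$ by localisation \cite{GPS,VI}. Take countably many copies of each object, labelled by slopes in $(0,1)$ which accumulate at $1$. The copies are isomorphic in $F_0$, by the argument for units. On tuples with decreasing labels, use those labels as constant boundary slopes. By the above, the directed category $\scrO$ of the straightened submanifolds then embeds into $F_0$. Composition with a continuation cocycle is a quasi-isomorphism on morphisms out of any object with larger label, so by Yoneda's lemma the cocycle is invertible in $F_0$. Hence the embedding factors through the localisation of $\scrO$ at these cocycles. Morphisms in the localisation are computed in $\scrO$, after raising the label of the source. The induced functor is therefore a quasi-equivalence.

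\subsection{The fibre at infinity}
The quotient $F_0/F_{-1}$ is generated by the chords of level $0$, which are the chords in $D$ from $\partial L_0$ to $\partial L_1$. By Lemma \ref{th:winding}(ii), its operations count maps $u = (x,rZ(x))$. Such a map avoids $D$ exactly when $x$ avoids $B$. Conversely, every solution $x$ in $D \setminus B$ gives such a map. So we are counting the polygons that define the Fukaya category of $D \setminus B$.

Along $u$, the linearised operator is the direct sum of that for $x$ and the operator of Lemma \ref{th:invertible}. The operator defining the degree and orientation line of a chord of level $0$ splits in the same way, with the case $d=0$ of that lemma as its second summand. Gluing invertible operators preserves their canonical orientations. Therefore degrees and signs agree with those in $D \setminus B$, for the induced gradings and \emph{Spin} structures on the $\partial L$. Since $\scrF_\infty \simeq F_0/F_{-1}$, this proves Theorem \ref{th:main}(ii).

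\subsection{The sections}
The cocycle $\xi = \mu^0_1$ counts half-planes which meet $D$ once. So the first two assertions of Theorem \ref{th:main}(iii) are \eqref{eq:sections}. For the last one, let $N=1$ and let $L$ be closed. We have to show that $[\xi_L] = W(L)[\iota_L]$.

Here $L^\theta = L$ is disjoint from $U$, and the argument is the standard one. Deform the datum defining $\xi_L$ by moving the marked point to the boundary. In the limit, the domain consists of the half-plane defining $\iota_L$, with a disc attached at a boundary point. The disc carries the marked point, and a generic family of almost complex structures satisfying \eqref{eq:standard}. As in Lemma \ref{th:compact}, other bubbling occurs only in codimension $2$. So $\xi_L$ is cohomologous to the count of these nodal configurations. The discs which meet $D$ once, at the marked point, form a space of dimension $n$. Its boundary evaluation map to $L$ is a pseudocycle, whose degree is $W(L)$ by definition. Each rigid half-plane is therefore counted $W(L)$ times. This completes the proof of Theorem \ref{th:main}. \qed

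\end{document}
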